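\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tail}{tail}

\begin{document}
\title{Learning the topology of tree tensor networks: the cost of bond dimension, degree and noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How does the number of copies needed to learn the tree of a tree tensor network depend on its bond dimension $\chi$ and its degree parameter $s$? For $n$ qudits of dimension $d$, gap $\eps_0$ and failure probability $\delta$, Cohen proved the rate $\Theta(\log(n/\delta)/\eps_0)$ when $d$, $\chi$ and $s$ are constants and $\chi$ is small. We let all parameters vary. With $\Lambda=\chi^2+s\ln(en/s)+\ln(1/\delta)$, we show that $O(\Lambda/\eps_0)$ copies suffice and that $\Omega(\Lambda/(\eps_0\log^4\Lambda))$ are necessary, with absolute constants. The lower bound holds for all $d,\chi\ge2$ and every nontrivial $s$, if $n$ exceeds a constant multiple of $1+\log_d\chi$ and $\eps_0$ is below a constant fraction of its largest possible value. For constant parameters we obtain the rate $\Theta(\log(n/\delta)/\eps_0)$ for every bond dimension. The learner tolerates mixed inputs at squared distance $\nu\eps_0$ from the promise for every $\nu<\frac14$, and the constant $\frac14$ is optimal.
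\end{abstract}

\tableofcontents

\section{Introduction}
The cost of a tree tensor network is governed by the Schmidt ranks of the state across the edges of the tree, and these depend on which tree is used. Tomography of such states assumes that the tree is given~\cite{CMS26,CC26}. Caro, McHugh and Strelchuk asked how to find the graph itself from copies of the state~\cite{CMS26}, and Cohen answered the question for trees under a gap assumption~\cite{Coh26}.

Cohen's bounds match when the bond dimension $\chi$ and the degree parameter $s$ are constants. His learner uses
\begin{equation}\label{eq:cohen}
O\Bigl(\frac{\chi^2+\chi\,s\log(en/s)+\chi\log(1/\delta)}{\eps_0}\Bigr)
\end{equation}
copies, whereas his lower bound $\Omega(\log(n/\delta)/\eps_0)$ grows with neither $\chi$ nor $s$. That lower bound is proved for $\chi<d^2$, and for $d^2\le\chi<d^3$ when $d$ is prime, $s\ge4$ and $4\mid n$. He leaves open whether the cost must grow with $\chi$ or $s$, whether the rate extends to all larger $\chi$, and whether the learner can be made tolerant to noise. We answer all three questions in the affirmative.

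\subsection{The problem}
An unknown pure state of $n$ qudits has Schmidt rank at most $\chi$ across each internal edge of an unknown tree whose leaves are the qudits. At most one vertex of the tree has degree above $s+1$. If a union of at most $s$ disjoint sides of edges is not itself such a side, the state is promised to be at squared distance at least $\eps_0$ from rank $\chi$ across it. Cuts with at most
\[
k:=\max\{1,\lfloor\log_d\chi\rfloor\}
\]
sites on one side say nothing about the tree and are left out. The task is to output the tree with probability at least $1-\delta$. We write $N_{\min}$ for the least number of copies that achieves this, and put
\[
L:=s\ln(en/s),\qquad\Lambda:=\chi^2+L+\ln(1/\delta).
\]
Section~\ref{sec:setting} gives the exact definitions, which are equivalent to those of~\cite{Coh26}.

\subsection{Contributions}
\paragraph{Copy complexity in all parameters.}
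For absolute constants $c,C>0$,
\begin{equation}\label{eq:main}
\frac{c}{\eps_0}\Bigl(\frac{\chi^2}{\ln^4\chi}+\frac{L}{k\ln(2+L/\chi^2)}+\ln\frac n\delta\Bigr)\ \le\ N_{\min}\ \le\ \frac{C}{\eps_0}\Bigl(\chi^2+L+\ln\frac1\delta\Bigr)
\end{equation}
in the range of Theorem~\ref{thm:lower}. The upper bound saves up to a factor $\chi$ over~\eqref{eq:cohen}. The lower bound shows that each of its three terms is needed. The ratio of the two sides, previously polynomial in $\chi$ and $s$, is $O(\log^4\Lambda)$ (Corollary~\ref{cor:rate}). For $s=n$, that is, for trees of unrestricted degree, the cost is $(\chi^2+n+\log(1/\delta))/\eps_0$ up to this factor.

\paragraph{Every bond dimension.}
For fixed $d,\chi\ge2$ and $s\ge k+1$, and for small $\eps_0$, we have $N_{\min}=\Theta(\log(n/\delta)/\eps_0)$ for all $n\ge2k+2$ (Corollary~\ref{cor:fixed}). For smaller $s$ or $n$ there is only one candidate tree, so this covers every nontrivial case.

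\paragraph{The noise threshold.}
The upper bound holds for pure or mixed inputs at squared distance at most $\nu\eps_0$ from a state that satisfies the promise, for every fixed $\nu<\frac14$ (Theorem~\ref{thm:upper}). For $\nu>\frac14$ and small $\eps_0$, no number of copies is enough (Corollary~\ref{cor:noise}).

\subsection{Related work}
Our learner keeps Cohen's order of tests and his use of Gao's union bound~\cite{Gao15} on a single batch. What changes is the test. The rank test of O'Donnell and Wright~\cite{OW21} asks whether a Young diagram has any box below row $\chi$. We count these boxes, and prove that the count estimates the tail of the spectrum to constant relative error at the cost $\chi^2+\log(1/\delta)$ divided by the tail. The proof starts from their grouping of letters and refines the standard bound on the law of the diagram~\cite{HM02,CM06}.

For a single known cut, Fanizza, O'Donnell and Wadhwa~\cite{FOW26} and Wang~\cite{Wan26} proved that rank testing needs nearly $\chi^2$ copies. Our $\chi^2$ term rests on Wang's bound, and our part is to embed the hard instance so that every other cut is gapped. Jones and Montanaro~\cite{JM24} showed that detecting an unknown product cut takes $\Omega(n/\log n)$ copies at constant gap, and Bouland, Giurgica-Tiron and Wright~\cite{BGW25} locate such a cut. The family behind our $L$ term is a low-rank, small-gap relative of the Haar ensemble of~\cite{JM24}. The lower bounds of~\cite{LL26,Wan26} for tree tensor networks concern testing on a given tree.

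All three of our hard families are mixed states, which we turn into pure ones by the random purification channel of Tang, Wright and Zhandry~\cite{TWZ25,GML25}. The use of independent blocks for the $\log n$ term, and of a code to remove unwanted low-rank cuts, comes from~\cite{Coh26}. We replace the explicit four-qudit code used there by a random subspace, in the manner of~\cite{HLW06}.

\section{Setting and notation}\label{sec:setting}
Throughout, $d,\chi\ge2$, $n\ge4$ and $2\le s\le n$. Values $s>n$ give the same problem as $s=n$. Put
\[
q:=\min\{d,\chi\},\qquad\kappa:=1-\chi/q^{k+1}.
\]
Then $q^k\le\chi<q^{k+1}$, so $\kappa>0$. The letters $c$ and $C$ denote positive absolute constants.

\subsection{States, cuts and tails}
The marginal of a state $\rho$, or of a unit vector $\psi$, on a set $W$ of sites is written $\rho_W$ or $\psi_W$. For a positive semidefinite $\sigma$, let $\tail_r(\sigma)$ be the sum of its eigenvalues other than the $r$ largest, and let $\tail:=\tail_\chi$. With $\omega$ the maximally mixed state on $\C^q$, we have $\tail(\omega^{\otimes(k+1)})=\kappa$.

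\begin{lemma}[Tails]\label{lem:tails}
\begin{enumerate}
\item[(a)] If $\sigma\ge a\sigma'\ge0$ with $a>0$, then $\tail(\sigma)\ge a\tail(\sigma')$. Also $\tail(\sigma)\ge\Tr\sigma-\chi\|\sigma\|$. The tails of two density matrices differ by at most their trace distance.
\item[(b)] For a state that is diagonal in the product basis, discarding sites does not increase the tail.
\item[(c)] For unit vectors, $|\tail(\psi_W)^{1/2}-\tail(\varphi_W)^{1/2}|\le\|\psi-\varphi\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\tail(\sigma)=\min_\Pi\Tr(1-\Pi)\sigma$, where $\Pi$ runs over the projectors of rank at most $\chi$. For (b), the restrictions of the $\chi$ likeliest strings carry at least as much mass as these strings. For (c), the Eckart--Young theorem identifies $\tail(\psi_W)^{1/2}$ with the distance from $\psi$ to the vectors of Schmidt rank at most $\chi$.
\end{proof}

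\subsection{Trees and the gapped class}
Our trees have leaf set $[n]$ and internal degrees at least $3$. A \emph{cluster} is the set of leaves on one side of an edge, and it is \emph{internal} if neither end of the edge is a leaf. A \emph{hub} is a vertex of degree above $s+1$. A set $W$ is \emph{large} if $k+1\le|W|\le n-k-1$. A \emph{candidate} is a tree with at most one hub whose internal clusters are all large. A \emph{wrong merge} of a tree is a large set that is a union of at most $s$ disjoint clusters and is not a cluster.

\begin{definition}[Gapped class]
$\cS(\eps_0)$ is the set of unit vectors $\psi\in(\C^d)^{\otimes n}$ for which some candidate $T$ has $\rank\psi_W\le\chi$ for all its internal clusters $W$, and $\tail(\psi_W)\ge\eps_0$ for all its wrong merges $W$.
\end{definition}

This is the class $\cS^{d,\chi}_{n,s,k}(\eps_0)$ of~\cite{Coh26}, which is called $\cS^{d,\chi,\circ}_{n,s}(\eps_0)$ there when $k=1$. The tree $T=T(\psi)$ is unique~\cite[Theorem~4.7]{Coh26}. If $s\le k$ or $n<2k+2$, the star is the only candidate. Otherwise one of the overlapping sets $\{1,\dots,k+1\}$ and $\{2,\dots,k+2\}$ is a wrong merge. Its tail is at most $1-\chi/d^{k+1}\le2\kappa$, so the class is empty for $\eps_0>2\kappa$.

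\subsection{Procedures and the graded scan}
An $N$-copy procedure is an arbitrary measurement of $N$ copies, which may depend on $n,d,\chi,s,\eps_0$ and $\delta$. The number $N_{\min}$ is the least $N$ for which some such procedure outputs $T(\psi)$ with probability at least $1-\delta$ on every $\psi\in\cS(\eps_0)$. We use two known results.

\begin{theorem}[Graded scan {\cite[Theorem~C.2 and Lemma~3.6]{Coh26}}]\label{thm:scan}
There is a deterministic adaptive algorithm that queries at most $2e^L$ subsets of $[n]$, receives ``accept'' or ``reject'' for each, and has the following property for every candidate $T$. If internal clusters of $T$ are accepted and wrong merges of $T$ are rejected, then every query is of one of these two kinds, and the output is $T$.
\end{theorem}

\begin{lemma}[Quantum union bound \cite{Gao15}]\label{lem:gao}
For a state $\sigma$ and orthogonal projectors $Q_1,\dots,Q_t$,
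\[
\Tr(Q_t\cdots Q_1\sigma Q_1\cdots Q_t)\ge1-4\sum_i\Tr(1-Q_i)\sigma.
\]
\end{lemma}

\subsection{The tolerant rank test}
Weak Schur sampling of $m$ copies of a state $\rho$ is the projective measurement $\{\Pi_\lambda\}_{\lambda\vdash m}$ onto the isotypic components of the symmetric group. Let
\[
Z:=\lambda_{\chi+1}+\lambda_{\chi+2}+\cdots
\]
be the number of boxes of the outcome below row $\chi$. The \emph{rank test with threshold $z$} is the two-outcome projective measurement that accepts on $\sum_{\lambda:\,Z\le z}\Pi_\lambda$.

\begin{lemma}[Tolerant rank test]\label{lem:test}
Let $\rho$ be a density matrix of any dimension, $0<\eps\le1$ and $0<\gamma\le\frac14$.
\begin{enumerate}
\item[(a)] \emph{Completeness.} If $\tail(\rho)\le\eps$, then $\Pr[Z>(1+\gamma)\eps m]\le e^{-\gamma^2\eps m/3}$.
\item[(b)] \emph{Soundness.} If $\tail(\rho)\ge\eps$ and $\eps m\ge(132\chi/\gamma^3)^2$, then $\Pr[Z\le(1-2\gamma)\eps m]\le2e^{-\gamma^2\eps m/4}$.
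\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:test}. The exponent in (b) does not depend on $\chi$, which is the source of the saving over~\eqref{eq:cohen}.

\section{Copies}
\subsection{Learning from one noisy batch}
The learner stores $m$ copies of the input and runs the graded scan. It answers a query $W$ by applying the rank test with threshold $\eps_0m/4$ to the sites of $W$ in all stored copies. It measures only the accept bit, and keeps the post-measurement state for the next query.

For a density matrix $\varrho$ and a unit vector $\varphi$ let $\Delta(\varrho,\varphi):=2-2\langle\varphi|\varrho|\varphi\rangle^{1/2}$, the squared Bures distance. If $\varrho$ is a pure state $\psi$, this equals $\min_\vartheta\|\psi-e^{i\vartheta}\varphi\|^2$.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\eps_0,\delta\in(0,1)$, $0\le\nu<\frac14$ and $\gamma:=(1-2\sqrt\nu)/4$. Let $\Delta(\varrho,\varphi)\le\nu\eps_0$ for some $\varphi\in\cS(\eps_0)$. If
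\[
m\ \ge\ \frac1{\eps_0}\max\Bigl\{\frac{7\cdot10^4\,\chi^2}{\gamma^6},\ \frac{20}{\gamma^2}\Bigl(L+\ln\frac{16}\delta\Bigr)\Bigr\},
\]
then on $m$ copies of $\varrho$ the learner outputs $T(\varphi)$ with probability at least $1-\delta$. In particular $N_{\min}\le C\Lambda/\eps_0$.
\end{theorem}

\begin{proof}
Let $\psi$ purify $\varrho$, and let $e$ be the normalization of $(\langle\varphi|\otimes1)\psi$. Then $\|\psi-\varphi\otimes e\|^2=\Delta(\varrho,\varphi)$. By Lemma~\ref{lem:tails}(c) and $2\sqrt\nu=1-4\gamma$, internal clusters and wrong merges of $T(\varphi)$ satisfy, respectively,
\[
\tail(\varrho_W)\le\nu\eps_0\le\frac{\eps_0}{4(1+\gamma)},\qquad\tail(\varrho_W)\ge(1-\sqrt\nu)^2\eps_0\ge\frac{\eps_0}{4(1-2\gamma)}.
\]
Apply Lemma~\ref{lem:test} with these two values of $\eps$. On the undisturbed state $\varrho^{\otimes m}$, the test of any such set errs with probability at most $2e^{-\gamma^2\eps_0m/20}$.

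Consider the run of the scan in which all answers are correct. By Theorem~\ref{thm:scan} it is a fixed sequence of at most $2e^L$ queries of these two kinds, and it outputs $T(\varphi)$. Let $Q_i$ project onto the correct answer to its $i$-th query. The learner follows this run with probability $\Tr(Q_t\cdots Q_1\varrho^{\otimes m}Q_1\cdots Q_t)$. By Lemma~\ref{lem:gao} this is at least $1-16e^{L-\gamma^2\eps_0m/20}\ge1-\delta$.
\end{proof}

\subsection{The lower bound}
A hard instance must be gapped across exponentially many cuts. We meet most of these constraints once and for all, by a reduction to a problem about mixed states on a subset $[h]$ of the sites.

Let $\cA$ be a family of subsets of $[h]$, each of size at least $k+1$, any two of which are nested or disjoint. The tree $T_\cA$ has a root and one vertex for each member of $\cA$. Each site and each member is a child of the smallest member that properly contains it, or of the root if there is none. We call $\cA$ \emph{admissible} if every member has at most $s$ children. For $h\le n/4$ and $n\ge2k+2$, the tree $T_\cA$ is then a candidate, and it determines $\cA$.

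For an operator $\rho$ on $(\C^q)^{\otimes h}$, a set $B\subseteq[h]$ and $j\ge0$, put
\[
\rho_{B,j}:=\rho_B\otimes\omega^{\otimes j}.
\]

\begin{definition}[Seeds]
A density matrix $\rho$ on $(\C^q)^{\otimes h}$ is an \emph{$\eps$-seed} for $\cA$ if $\rank\rho_A\le\chi$ for all $A\in\cA$, and $\tail(\rho_{B,j})\ge\eps$ whenever $|B|+j\ge k+1$, except when $j=0$ and $B\in\cA$.
\end{definition}

\begin{lemma}[Reduction to seeds]\label{lem:reduction}
Let $n\ge144k$, $h\le n/4$ and $\eps_0\le\frac12$. Some measurement of $N_{\min}$ copies outputs $\cA$ with probability at least $1-\delta$ on every $2\eps_0$-seed for every admissible $\cA$.
\end{lemma}

Appendix~\ref{app:seeds} proves the lemma by encoding the purification of a seed into the other $n-h$ sites with a random code.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $d,\chi\ge2$, $k+1\le s\le n$, $n\ge2560k$, $0<\delta\le\frac13$ and $0<\eps_0\le c\kappa$. Then
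\begin{enumerate}
\item[(a)] \emph{Sites and confidence.} $\displaystyle N_{\min}\ge\frac{c}{\eps_0}\ln\frac n{k\delta}$.
\item[(b)] \emph{Degree.} $\displaystyle N_{\min}\ge\frac{c}{\eps_0}\cdot\frac{L}{k\ln(2+L/\chi^2)}$.
\item[(c)] \emph{Bond dimension.} $\displaystyle N_{\min}\ge\frac{c}{\eps_0}\cdot\frac{\chi^2}{\ln^4\chi}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof idea]
The full proof is in Appendix~\ref{app:lower}. In each part, only a fraction $O(\eps_0)$ of the copies of a seed is informative about a given cluster. In (a) the seeds are classical, and each of many blocks is a cluster unless a rare string occurs on it. In (b) the informative copies are supported on a random subspace of dimension $\chi-1$ on an unknown set of about $s$ sites, and $M$ of them carry at most $M\ln(1+2M/\chi^2)$ nats about that set. In (c) they are copies of a hard instance of rank testing.
\end{proof}

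The hard states lie in $(\C^q)^{\otimes n}$ and are gapped across every large set that is not a cluster. The theorem therefore also holds if the rank bound is imposed on leaf edges, and if the gap is promised across all large non-clusters.

\begin{corollary}[Copy complexity]\label{cor:rate}
Under the hypotheses of Theorem~\ref{thm:lower}, \eqref{eq:main} holds, and
\[
\frac{c\,\Lambda}{\eps_0\ln^4\Lambda}\ \le\ N_{\min}\ \le\ \frac{C\,\Lambda}{\eps_0}.
\]
Moreover $N_{\min}=\Theta(\Lambda/\eps_0)$ if $\chi^2+L=O(\ln(n/\delta))$, or if $k=O(1)$ and $L=\Theta(\chi^2)$.
\end{corollary}
\begin{proof}
Average the three parts of Theorem~\ref{thm:lower} and use $\ln k\le C\chi^2/\ln^4\chi$. Together with Theorem~\ref{thm:upper} this gives~\eqref{eq:main}. The remaining claims follow from~\eqref{eq:main} and $k\le\log_2\chi$.
\end{proof}

\section{Beyond $d^3$: every bond dimension, and the noise threshold}
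Theorem~\ref{thm:lower} needs $n\ge2560k$. The next lemma covers the remaining values of $n$, with a gap threshold that is not explicit.

\begin{lemma}[Two close states]\label{lem:two}
Let $n\ge2k+2$ and $s\ge k+1$. For all $\eps_0$ below a positive constant that depends on $n$, $d$ and $\chi$, there are $\varphi_0,\varphi_1\in\cS(\eps_0)$ with $T(\varphi_0)\ne T(\varphi_1)$ and $\langle\varphi_0|\varphi_1\rangle=\sqrt{1-\eps_0}$.
\end{lemma}
\begin{proof}
Let $A:=[k+1]$, and let $\mathcal V$ be the irreducible variety of vectors in $(\C^q)^{\otimes n}$ with Schmidt rank at most $\chi$ across $A$. Let $W\ne A,A^c$ be large. Some $i\in W$ and $i'\notin W$ lie on the same side of $A$. Extend $(i,i')$ to $k+1$ disjoint pairs, each with exactly one site in $W$. Place maximally entangled states on the pairs and $|0\rangle$ on the other sites. The result has rank $q^{k+1}>\chi$ across $W$ and rank at most $q^k\le\chi$ across $A$.

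So rank above $\chi$ across $W$ is a nonempty Zariski-open condition on $\mathcal V$, as is rank exactly $\chi$ across $A$. Let $\varphi_0\in\mathcal V$ be a unit vector that meets all these conditions. Both sides of $A$ have dimension above $\chi$, so there are unit vectors $u$ and $v$ orthogonal to the Schmidt vectors of $\varphi_0$ on $A$ and on $A^c$. Put $\varphi_1:=\sqrt{1-\eps_0}\,\varphi_0+\sqrt{\eps_0}\,u\otimes v$.

For small $\eps_0$, the tail of $\varphi_1$ across $A$ is exactly $\eps_0$. By Lemma~\ref{lem:tails}(c), both vectors then have tail at least $\eps_0$ across every large $W\ne A,A^c$. Hence $T(\varphi_0)$ is the tree whose only internal edge separates $A$ from $A^c$, and $T(\varphi_1)$ is the star.
\end{proof}

\begin{corollary}[The rate for fixed parameters]\label{cor:fixed}
Fix $d,\chi\ge2$ and $s\ge k+1$. There is $\eps_*>0$, depending only on $d$ and $\chi$, such that $N_{\min}=\Theta(\log(n/\delta)/\eps_0)$ for all $n\ge2k+2$, $\delta\le\frac13$ and $\eps_0\le\eps_*$.
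\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, and for $n\ge2560k$ the lower bound is Theorem~\ref{thm:lower}(a). For the finitely many smaller $n$, Helstrom's bound for the states of Lemma~\ref{lem:two} gives $(1-\eps_0)^{N_{\min}}\le4\delta(1-\delta)$. Thus $N_{\min}\ge c\ln(1/\delta)/\eps_0$, which suffices because $n$ is bounded.
\end{proof}

\begin{corollary}[The noise threshold]\label{cor:noise}
Let $n\ge2k+2$, $s\ge k+1$, $\nu>\frac14$ and $\delta<\frac12$. For all sufficiently small $\eps_0$, no procedure has the guarantee of Theorem~\ref{thm:upper}, even on pure inputs and with arbitrarily many copies.
\end{corollary}
\begin{proof}
The normalization of $\varphi_0+\varphi_1$ is at squared distance $(1+o(1))\eps_0/4$ from both states of Lemma~\ref{lem:two} as $\eps_0\to0$. On this input, two different trees would each have to be output with probability above $\frac12$.
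\end{proof}

\section{Discussion}
\paragraph{Resources and limitations.}
The learner needs the same quantum memory and the same kind of collective measurement as Cohen's, and it makes up to $2(en/s)^s$ tests. We have not reduced this number. The bounds in~\eqref{eq:main} differ by logarithmic factors outside the regimes named in Corollary~\ref{cor:rate}. The growth with $\chi$ and $s$ is proved only for $n\ge2560k$. We have not tried to optimize the numerical constants or the dependence on $\gamma$.

\paragraph{Open problems.}
\emph{The logarithm in the degree.} For fixed $d$ and $\chi$, the cost attributable to $s$ lies between $L/\log L$ and $L$, in units of $1/\eps_0$. Which is correct is open. The same logarithm separates the bounds for testing bipartite productness~\cite{JM24}.

\emph{The logarithms in the bond dimension.} Spectrum estimation is possible with a polylogarithmic saving over the empirical Young diagram~\cite{BST26}. It is open whether such a saving survives at the very small error probability per test that the scan requires.

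\emph{Time.} Whether trees of unrestricted degree can be learned in polynomial time, as asked in~\cite{Coh26}, remains open.

\appendix
\section*{Appendices}
Appendix~\ref{app:test} analyzes the rank test. Appendix~\ref{app:seeds} proves the reduction to seeds, and Appendix~\ref{app:lower} builds the three hard families. Appendix~\ref{app:rank} proves the form of the rank-testing lower bound that the third family uses.

\section{The tolerant rank test}\label{app:test}
Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $\rho$. Weak Schur sampling returns $\lambda$ with probability $f^\lambda s_\lambda(\alpha)$, where $f^\lambda$ counts standard tableaux and $s_\lambda$ is the Schur polynomial. This is also the law of the RSK shape of a word of $m$ independent letters with law $\alpha$~\cite[Section~2]{OW21}. By Greene's theorem~\cite{Gre74}, $Z$ is the least number of letters whose deletion leaves a union of $\chi$ weakly increasing subsequences.

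\paragraph{Proof of Lemma~\ref{lem:test}(a).}
Deleting all letters larger than $\chi$ shows that $Z$ is stochastically at most $\mathrm{Bin}(m,\eps)$. The Chernoff bound gives the claim.

\paragraph{Proof of Lemma~\ref{lem:test}(b).}
Raising $\eps$ preserves the hypothesis on $m$ and strengthens the conclusion, so assume $\eps=\tail(\rho)$.

For a nonnegative vector $\beta$ with sum at most one, form a word from $m$ independent trials, each of which gives the letter $i$ with probability $\beta_i$ and no letter otherwise. Let $Z_\beta$ be the value of $Z$ on this word. Its law does not depend on the order of the entries of $\beta$, since Schur polynomials are symmetric. Passing to a subword, or identifying two consecutive letters of the alphabet, cannot increase $Z$. Hence lowering an entry of $\beta$, or merging two entries, makes $Z_\beta$ stochastically smaller.

\emph{Flattening the spectrum.} Let $\mu:=\max\{\alpha_{\chi+1},\gamma\eps/(2\chi)\}\le\eps$. If $\mu=\alpha_{\chi+1}$, lower the first $\chi$ entries of $\alpha$ to $\mu$. Otherwise delete them, form $\chi$ groups of the other entries, each of mass in $[\mu,2\mu)$, and merge and lower each group to $\mu$. These groups use mass at most $\gamma\eps$.

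In both cases there are now $\chi$ entries equal to $\mu$, and the further entries are at most $\mu$, with total $\eps'\in[(1-\gamma)\eps,\eps]$. Merge pairs of further entries as long as their sum is at most $\mu$. At most one of them then has mass $\le\mu/2$, so their number $j$ is at most $3\eps/\mu$. We have reached
\[
\beta_1=\dots=\beta_\chi=\mu\ge\beta_{\chi+1}\ge\dots\ge\beta_{\chi+j},
\]
and it suffices to bound $Z_\beta$. Let $M$ be the length of the word and $Y\sim\mathrm{Bin}(m,\eps')$ the number of its letters larger than $\chi$.

\emph{Comparison with a binomial law.} We claim that
\begin{equation}\label{eq:compare}
\Pr[Z_\beta=z\mid M]\le e^{\pi j\sqrt M}\Pr[Y=z\mid M].
\end{equation}
Let $\hat\beta$ be the normalization of $\beta$. Split a shape $\lambda\vdash M$ with at most $\chi+j$ rows into its first $\chi$ rows $\lambda'$ and the rest $\lambda''$, with $|\lambda''|=z$. Every weight of $s_\lambda$ is dominated by $\lambda$ and $\hat\beta$ is sorted, so $s_\lambda(\hat\beta)\le s_\lambda(1^{\chi+j})\prod_i\hat\beta_i^{\lambda_i}$. By Weyl's dimension formula, $\ln(1+x)\le\sqrt x$ and $\lambda_i\le M/i$,
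\[
\ln\frac{s_\lambda(1^{\chi+j})}{s_{\lambda'}(1^\chi)}=\sum_{l=\chi+1}^{\chi+j}\sum_{i<l}\ln\Bigl(1+\frac{\lambda_i-\lambda_l}{l-i}\Bigr)\le\sum_{l=\chi+1}^{\chi+j}\sum_{i<l}\sqrt{\frac M{i(l-i)}}\le\pi j\sqrt M.
\]
The last step bounds the inner sum by $\int_0^l(x(l-x))^{-1/2}dx=\pi$, using convexity.

A standard tableau of shape $\lambda$ is determined by the entries of each row below row $\chi$ and by a standard tableau of shape $\lambda'$. So $f^\lambda\le\binom Mzf^{\lambda'}\binom z{\lambda''}$, where the last factor is a multinomial coefficient. Now sum over $\lambda'$ and $\lambda''$, using $\sum_{\lambda'}f^{\lambda'}s_{\lambda'}(1^\chi)=\chi^{M-z}$ and the multinomial theorem. This gives
\[
\Pr[Z_\beta=z\mid M]\le e^{\pi j\sqrt M}\binom Mz(\chi\hat\beta_1)^{M-z}\Bigl(\sum_{l>\chi}\hat\beta_l\Bigr)^z,
\]
which is~\eqref{eq:compare}.

\emph{Chernoff bounds.} Put $M_0:=2(\chi\mu+\eps)m$. Then $\Pr[M>M_0]\le e^{-\eps m/3}$ and $\Pr[Y\le(1-2\gamma)\eps m]\le e^{-\gamma^2\eps m/2}$. As $\eps/\mu\le2\chi/\gamma$,
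\[
j^2M_0\le18\eps m\Bigl(\frac{\chi\eps}\mu+\frac{\eps^2}{\mu^2}\Bigr)\le\frac{108\chi^2\eps m}{\gamma^2}.
\]
The hypothesis on $m$ now gives $\pi j\sqrt{M_0}\le33\chi\sqrt{\eps m}/\gamma\le\gamma^2\eps m/4$. By~\eqref{eq:compare},
\[
\Pr[Z_\beta\le(1-2\gamma)\eps m]\le e^{-\eps m/3}+e^{\gamma^2\eps m/4}e^{-\gamma^2\eps m/2}\le2e^{-\gamma^2\eps m/4}.\tag*{$\square$}
\]

\section{Random codes and the reduction to seeds}\label{app:seeds}
Let $G$ be a $P\times Q$ matrix of independent standard complex Gaussians. Then $\E\|G\|\le\sqrt P+\sqrt{2Q}$, and with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:gauss}
\bigl|\,\|Gx\|-\sqrt P\,\bigr|\le\sqrt{2Q}+t\qquad\text{for all unit vectors }x.
\end{equation}
Indeed, write $G=(G_1+iG_2)/\sqrt2$. Then $\|Gx\|^2$ is the mean of the squared norms of the real $P\times2Q$ matrix $[G_1\ G_2]$ on two unit vectors, so both claims follow from the real case~\cite[Theorem~II.13]{DS01}.

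Put $\ell:=k+3$, so that $2\chi q^{-\ell}\le\frac12$. For a map $V:\C^R\to(\C^q)^{\otimes b}$ and $S\subseteq[b]$, let
\[
V_S:\C^R\otimes(\C^q)^{\otimes S}\to(\C^q)^{\otimes([b]\setminus S)}
\]
be the matrix with the same entries. We call an isometry $V$ \emph{spreading} if every $S$ with $|S|\le b/2$ satisfies
\[
V_S^\dagger V_S\ge\Bigl(1-\frac1{2\ell}\Bigr)q^{-|S|}\quad\text{if }|S|\le\ell,\qquad\|V_S\|^2\le2q^{-\ell}\quad\text{if }|S|\ge\ell.
\]

\begin{lemma}[Random codes]\label{lem:code}
If $b\ge2\log_qR+36k$, a Haar-random isometry is spreading with probability at least $0.99$.
\end{lemma}
\begin{proof}
Take $V=G(G^\dagger G)^{-1/2}$, where $G$ has independent complex Gaussian entries of variance $q^{-b}$. Apply~\eqref{eq:gauss} with $t=q^{b/4}$ to every $G_S$ with $|S|\le b/2$. Except with probability $2^{b+1}\exp(-2^{b/2}/2)\le0.01$, all unit vectors $x$ satisfy
\[
\bigl|\,\|G_Sx\|-q^{-|S|/2}\bigr|\le\tfrac52\sqrt R\,q^{-b/4}\le\tfrac52q^{-9k}\le\zeta q^{-\ell/2},\qquad\zeta:=\frac1{8\ell}.
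\]
For $S=\emptyset$ this places the singular values of $G$ in $[1-\zeta,1+\zeta]$. Since $V_S=G_S((G^\dagger G)^{-1/2}\otimes1)$, the two conditions follow from $(\frac{1-\zeta}{1+\zeta})^2\ge1-4\zeta$ and $(\frac{1+\zeta}{1-\zeta})^2\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
As $n-h\ge2h+36k$, there is a spreading isometry $V$ from $\C^{q^h}$ into the last $n-h$ sites. Fix it. Let $\rho$ be a $2\eps_0$-seed for an admissible $\cA$. Let $\xi\in(\C^q)^{\otimes h}\otimes\C^{q^h}$ be any purification of $\rho$, and put $\psi:=(1\otimes V)\xi$.

\emph{Membership.} We show that $\psi\in\cS(\eps_0)$ with tree $T_\cA$. For $A\in\cA$ the marginal $\psi_A=\rho_A$ has rank at most $\chi$. Let $W$ be large and not a cluster. Write $W=B\cup S$ with $B=W\cap[h]$ and $S=W\setminus[h]$. Passing to the complement if necessary, assume $|S|\le(n-h)/2$.

Let $\Xi$ be the flattening of $\xi$ across $B$, so that $\Xi\Xi^\dagger=\rho_B$. The flattening of $\psi$ across $W$ is $(\Xi\otimes1_S)(1\otimes V_S^{\mathsf T})$. Hence
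\[
\psi_W=(\Xi\otimes1_S)\bigl(1\otimes\overline{V_S^\dagger V_S}\bigr)(\Xi\otimes1_S)^\dagger.
\]
If $|S|\ge\ell$, then $\|\psi_W\|\le2q^{-\ell}$ and $\tail(\psi_W)\ge\frac12\ge\eps_0$. If $|S|\le\ell$, then $\psi_W\ge\frac12\rho_{B,|S|}$, and the seed property gives $\tail(\psi_W)\ge\eps_0$.

\emph{The measurement.} There is a channel, independent of $\rho$, that maps $\rho^{\otimes N}$ to the average of $(|\xi\rangle\langle\xi|)^{\otimes N}$ over a Haar-random purification $\xi$~\cite{TWZ25}; see also~\cite[Lemma~1]{GML25}. Apply this channel, then $V$ to each copy, then an optimal procedure for $\cS(\eps_0)$. For every $\xi$, the procedure returns $T_\cA$ with probability at least $1-\delta$.
\end{proof}

\section{The hard families and the proof of Theorem~\ref{thm:lower}}\label{app:lower}
Put $N:=N_{\min}$ and $D:=q^{k+1}$. The constant in $\eps_0\le c\kappa$ is taken small enough for the finitely many conditions below. We use Lemma~\ref{lem:tails}(a) without further mention.

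A \emph{class} is the set of the $q^k$ strings in $\mathbb Z_q^{k+1}$ with a given sum. The uniform law on a class is uniform on any $k$ coordinates. List all strings class by class. Let $X_t$ consist of the first $t$ strings, and let $u_t$ be the uniform law on $X_t$, read as a diagonal state. For $t\ge q^k$, complete classes carry at least half of the mass of $u_t$. Therefore
\begin{equation}\label{eq:classes}
(u_t)_B\ge\tfrac12\omega^{\otimes|B|}\qquad\text{for }t\ge q^k\text{ and }|B|\le k.
\end{equation}

Parts (b) and (c) use the following \emph{dilution} step. For a known state $\beta$, each copy of $(1-\eta)\beta+\eta\tau$ can be prepared by using a copy of $\tau$ with probability $\eta$. By Markov's inequality, $M:=\lfloor20\eta N\rfloor$ copies of $\tau$ suffice for $N$ such preparations, except with probability $\frac1{20}$.

\subsection*{Sites and confidence}
Take $K:=\lfloor n/(4(k+1))\rfloor\ge n/(16k)$ blocks of $k+1$ sites each, and let $\eta:=4\eps_0\le\min\{\kappa,\frac12\}$. Put $p_0:=u_\chi$ and $p_1:=(1-\eta)u_\chi+\eta u'$, where $u'$ is uniform on the complement of $X_\chi$. As $\eta\le\kappa$, the law $p_1$ has masses at least $1/D$ on $X_\chi$ and at most $1/D$ elsewhere. So $\tail(p_1)=\eta$. For $y\in\{0,1\}^K$ let
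\[
\rho_y:=\tfrac12(u_{q^k})^{\otimes K}+\tfrac12\,p_{y_1}\otimes\dots\otimes p_{y_K}.
\]

\emph{The seed property.} A block with $y_i=0$ has its marginal supported on $X_\chi$. A block with $y_i=1$ has tail at least $\eta/2$. For any other pair $(B,j)$ with $|B|+j\ge k+1$, we can select $k+1$ of the $|B|+j$ coordinates that do not form a block. The first summand of $\rho_y$, tensored with $\omega^{\otimes j}$, is uniform on them. By Lemma~\ref{lem:tails}(b), the tail is then at least $\kappa/2$. So $\rho_y$ is a $2\eps_0$-seed for the admissible family of the blocks with $y_i=0$.

\emph{The bound.} One can prepare $\rho_y^{\otimes N}$ from $N$ independent Bernoulli$(\eta y_i)$ bits for each $i$. For uniform $y$, the best guess of $y$ from these bits is correct with probability $(1-\frac12(1-\eta)^N)^K$. By Lemma~\ref{lem:reduction} this is at least $1-\delta$, so
\[
\tfrac K2(1-\eta)^N\le\ln\tfrac1{1-\delta}\le\tfrac32\delta.
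\]
Hence $N\ge\ln(K/(3\delta))/(2\eta)$. For $n\ge2560k$ we have $K/(3\delta)\ge(n/(k\delta))^{1/2}$, which proves (a).\qed

\subsection*{Degree}
Put $b:=40k$. If $s<b$, then $L\le40k\ln(n/k)$, and (b) follows from (a). So let $s\ge b$. Take $K:=\lfloor n/(4b)\rfloor\ge16$ blocks of $b$ sites each, put $h:=Kb$, and let
\[
a:=\min\{\lfloor s/b\rfloor,\lfloor K/2\rfloor\},\qquad r:=\chi-1,\qquad\eta:=16\eps_0\le\kappa/2.
\]
Let $\beta$ be the pure state that carries a fixed spreading unit vector on every block (Lemma~\ref{lem:code} with $R=1$). Let $A$ be a uniformly random union of $a$ blocks, and let $U:\C^r\to(\C^q)^{\otimes A}$ be a Haar-random isometry. Put
\[
\tau:=\frac{UU^\dagger}r\otimes\omega^{\otimes(h-|A|)},\qquad\rho:=(1-\eta)\beta+\eta\tau.
\]
The family $\{A\}$ is admissible, since $k+1\le|A|\le s$.

\begin{lemma}
For every $A$, with probability at least $0.98$ over $U$, the state $\rho$ is an $\eta/8$-seed for $\{A\}$.
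\end{lemma}
\begin{proof}
The marginal $\beta_A$ is pure, so $\rank\rho_A\le\chi$. If $|B|+j=k+1$, then
\[
\beta_{B,j}\ge(1-\tfrac1{2\ell})^{k+1}\omega^{\otimes(k+1)}\ge\tfrac12\omega^{\otimes(k+1)},
\]
and so $\tail(\rho_{B,j})\ge\kappa/4\ge\eta/8$.

Now let $|B|+j\ge k+2$ and $(B,j)\ne(A,0)$. Assume that $U$ is spreading, which has probability at least $0.99$ as $|A|\ge40k$. Put $B':=B\cap A$, $S:=A\setminus B$ and $j':=j+|B\setminus A|$. Then $\tau_{B,j}=\tau_{B',j'}$ and
\[
\tau_{B'}=\tfrac1rU_SU_S^\dagger=\tfrac1r\Tr_{\C^r}\overline{U_{B'}^\dagger U_{B'}}.
\]
There are three cases.
\begin{itemize}
\item If $|B'|,|S|\ge\ell$, the formula for the smaller of the two sets gives $\|\tau_{B'}\|\le2q^{-\ell}$. So $\tail(\tau_{B,j})\ge\frac12$.
\item If $|B'|<\ell$, then $\tau_{B,j}\ge\frac12\omega^{\otimes(|B|+j)}$. So $\tail(\tau_{B,j})\ge\frac12(1-\chi q^{-k-2})\ge\frac14$.
\item If $|S|<\ell$, put $t:=|S|+j'\ge1$. Then $\tau_{B,j}$ has $rq^t$ nonzero eigenvalues, each at least $\frac78/(rq^t)$. Unless $\chi=2$ and $t=1$, we have $\chi\le\frac34rq^t$, so $\tail(\tau_{B,j})\ge\frac7{32}$.
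\end{itemize}
As $\rho\ge\eta\tau$, only the case $\chi=q=2$, $t=1$ remains. Here $|S|\le1$, and the projector $Q_S$ onto the support of $\beta_{A\setminus S}$ has rank at most $2$. Thus $\E\Tr(Q_S\tau_{A\setminus S})\le4\cdot2^{-|A|}$. By Markov's inequality and $|A|\ge40$, with probability at least $0.99$ all $|A|+1$ of these traces are at most $0.01$.

Since $\beta_{B,j}\le Q_S\otimes1$, we then have $\Tr(\beta_{B,j}\tau_{B,j})\le0.01$. The two nonzero eigenvalues of $\tau_{B,j}$ are at least $\frac7{16}$, so its purity is at most $0.51$. Hence $\sigma:=\frac13\beta_{B,j}+\frac23\tau_{B,j}$ has $\Tr\sigma^2\le0.35$, and $\tail(\sigma)\ge1-\sqrt{0.7}>\frac18$. Finally $\rho_{B,j}\ge\eta\sigma$.
\end{proof}

\emph{Information needed.} By Lemma~\ref{lem:reduction} and dilution, $M=\lfloor20\eta N\rfloor$ copies of $\tau$ identify $A$ with probability at least $\frac23-0.02-\frac1{20}>\frac12$. By Fano's inequality, the mutual information $I$ between $A$ and the outcome satisfies
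\begin{equation}\label{eq:fano}
I\ge\tfrac12\ln\binom Ka-\ln2\ge\tfrac14a\ln\frac Ka\ge\frac{cL}k.
\end{equation}
Here we used $\binom Ka\ge16$, $a\ge s/(24b)$ and $K/a\ge\max\{2,n/(8s)\}$. In particular $M\ge1$.

\emph{Information available.} By Holevo's bound, $I$ is at most the relative entropy of $\E_U\tau^{\otimes M}$ with respect to the maximally mixed state, which is the same for every $A$. The sites outside $A$ contribute nothing. On $A$, both states commute with permutations and with collective unitaries. So their relative entropy is that of the two laws of $\lambda$ under weak Schur sampling.

Let $D_A:=q^{|A|}$, and let $\mathrm{ct}(x)$ be the column index minus the row index of a box $x$. The hook-content formula gives
\[
I\le\E_\lambda\sum_{x\in\lambda}g(\mathrm{ct}(x)),\qquad g(z):=\ln\Bigl(1+\frac zr\Bigr)-\ln\Bigl(1+\frac z{D_A}\Bigr),
\]
where $\lambda$ is sampled from $(UU^\dagger/r)^{\otimes M}$. This diagram has at most $r$ rows, so all contents exceed $-r$. On $(-r,\infty)$ the function $g$ is concave, because $r\le D_A$.

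The sum of the contents is the eigenvalue of the sum of all transpositions on the $\lambda$-component. Its mean is therefore $\binom M2\Tr(UU^\dagger/r)^2=\binom M2/r$. By Jensen's inequality and $r\ge\chi/2$,
\[
I\le Mg\Bigl(\frac{M-1}{2r}\Bigr)\le M\ln\Bigl(1+\frac{2M}{\chi^2}\Bigr).
\]
With~\eqref{eq:fano}, either $M\ge L$ or $M\ge cL/(k\ln(1+2L/\chi^2))$. As $M\le320\eps_0N$, this proves (b).\qed

\subsection*{Bond dimension}
For $\chi$ below any absolute constant, (c) follows from (a). So let $\chi$ be large. Put $p:=\lfloor\chi/2000\rfloor$, let $r\in[p,2p]$ be given by Lemma~\ref{lem:rank} below, and put $f:=\chi-r\ge0.999\chi$. We first construct a known state of rank $f$ that supplies the gap on all cuts except the one to be tested.

\begin{lemma}[A base state]\label{lem:base}
There are a set $A=[h]$ with $h\le2k+2$, a family $\cA_0$ of proper subsets of $A$, a subspace $\mathcal Y\subseteq(\C^q)^{\otimes A}$ of dimension at least $\chi+2p$, and a projector $\Pi$ of rank $f$ with range in $\mathcal Y$, such that:
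\begin{enumerate}
\item[(i)] $\cA_0$ and $\cA_0\cup\{A\}$ are admissible;
\item[(ii)] every state supported on $\mathcal Y$ has rank at most $\chi$ on each member of $\cA_0$;
\item[(iii)] $\tail((\Pi/f)_{B,j})\ge\kappa/25$ whenever $|B|+j\ge k+1$, except when $j=0$ and $B\in\cA_0\cup\{A\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case $\kappa\ge0.01$.} Take $h=k+1$, $\cA_0=\emptyset$ and $\Pi/f=u_f$. Let $\mathcal Y$ be the whole space, whose dimension is $\chi+\kappa D\ge\chi+2p$. In (iii) we have $j\ge1$, so by Lemma~\ref{lem:tails}(b) we may assume $|B|\le k$ and $|B|+j=k+1$. If $f\ge q^k$, then~\eqref{eq:classes} gives a tail of at least $\kappa/2$. Otherwise $u_f$ is within trace distance $1-f/q^k\le0.001$ of $u_{q^k}$, and the tail is at least $\kappa-0.001\ge\kappa/2$.

\emph{Case $\kappa<0.01$.} Let $A$ be the union of two disjoint blocks $A_1,A_2$ of $k+1$ sites each, and let $\cA_0:=\{A_1,A_2\}$. Let $\mathcal Y$ be spanned by the $\chi^2$ strings of $X_\chi\times X_\chi$. Then (i) and (ii) hold.

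Let $G$ be a $D^2\times f$ matrix with independent complex Gaussian entries of variance $v:=1/(f\chi^2)$ in the rows $X_\chi\times X_\chi$, and with zeros elsewhere. Put $\sigma:=GG^\dagger$, so that $\E\sigma=u_\chi\otimes u_\chi$. For $B\subseteq A$, reshape $G$ into the $q^{|B|}\times fq^{h-|B|}$ matrix $G^B$ with $\sigma_B=G^B(G^B)^\dagger$. Let $Q_B$ be the smaller of its two dimensions, whose product is $fD^2$. There are at most $D^2$ sets $B$, and $D\le1.02\chi$. Each event below has probability $1-o(1)$ as $\chi\to\infty$, uniformly in $q$ and $k$.

\emph{Operator norms.} By Chebyshev's inequality, $\Tr\sigma\ge0.99$. By Jensen's inequality, filling the zero entries with independent Gaussians of variance $v$ cannot decrease $\E\|G^B\|$. Hence $\E\|G^B\|\le\sqrt v\,(\sqrt{fD^2/Q_B}+\sqrt{2Q_B})$, where $Q_B\le D\sqrt f$. Gaussian concentration with deviation $\sqrt{vD}$ gives, for all $B$ simultaneously,
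\begin{equation}\label{eq:opnorm}
\|G^B\|\le1.02\,Q_B^{-1/2}+O(\chi^{-3/4}).
\end{equation}
If $|B|+j\ge k+2$ and $(B,j)\ne(A,0)$, then $q^jQ_B\ge2f$. So $\chi\|\sigma_{B,j}\|\le0.6$ and $\tail(\sigma_{B,j})\ge\frac13$. Taking $B=A$ in~\eqref{eq:opnorm} gives $\|\sigma\|\le2/f$.

\emph{Small sets.} Let $|B|\le k+1$ and $B\notin\cA_0$. Then $B$ has at most $k$ sites in each block, so $\E\sigma_B\ge\frac14\omega^{\otimes|B|}$ by~\eqref{eq:classes}. For a unit vector $x$, the Gaussian vector $(G^B)^\dagger x$ has independent coordinates of variance at most $v$, and its mean squared norm is at least $\frac14q^{-|B|}$. By Gaussian concentration, its norm is at least $0.4q^{-|B|/2}$, except with probability $e^{-c/(vD)}\le e^{-cD^2/2}$.

Take a union bound over all $B$ and over a $\frac1{20}$-net of the unit sphere, which needs at most $41^{2D}$ points. By~\eqref{eq:opnorm}, $\|G^B\|\le2q^{-|B|/2}$. So $\|(G^B)^\dagger x\|\ge0.3q^{-|B|/2}$ for every unit vector $x$, that is, $\sigma_B\ge0.09\,\omega^{\otimes|B|}$. For $|B|+j=k+1$ this gives $\tail(\sigma_{B,j})\ge0.09\kappa$.

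Fix a $G$ of rank $f$ with all these properties, and let $\Pi$ project onto its range. Then $\Pi/f\ge\sigma/2$, and (iii) follows.
\end{proof}

\emph{The reduction.} Identify $\C^{2p}$ with a subspace of $\mathcal Y$ orthogonal to the range of $\Pi$. Let $\eta:=48\eps_0$, and take $c$ so small that $\eta\le r/\chi$ and $(1-\eta)\kappa/25\ge2\eps_0$. For an unknown state $\tau$ on $\C^{2p}$ put
\[
\rho:=(1-\eta)\Pi/f+\eta\tau.
\]
If $\rank\tau\le r$, then $\rank\rho\le\chi$, and by Lemma~\ref{lem:base} the state $\rho$ is a $2\eps_0$-seed for $\cA_0\cup\{A\}$.

Suppose instead that $\tail_r(\tau)\ge\frac1{24}$. The eigenvalues of $\eta\tau$ after the $r$-th are at most $\eta/r\le(1-\eta)/f$. So $\tail(\rho)=\eta\tail_r(\tau)\ge2\eps_0$, and $\rho$ is a $2\eps_0$-seed for $\cA_0$.

By Lemma~\ref{lem:reduction} and dilution, $\lfloor20\eta N\rfloor$ copies of $\tau$ distinguish the two cases with probability at least $\frac23-\frac1{20}>0.6$. Lemma~\ref{lem:rank} gives $20\eta N\ge cp^2/\ln^4p$, which proves (c).\qed

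\section{Rank testing in linear dimension}\label{app:rank}
The bound in the next lemma is the constant-accuracy case of Wang's lower bound for rank testing~\cite[Section~1.2.3]{Wan26}, and we do not claim it as new. We include a moment-matching proof because Appendix~\ref{app:lower} needs the ambient dimension to be explicit and linear in the rank. The two priors are constructed as by Wu and Yang~\cite{WY19}.

\begin{lemma}\label{lem:rank}
For every sufficiently large $p$ there is an integer $r\in[p,2p]$ with the following property. A test that distinguishes, with success probability at least $0.6$, the states on $\C^{2p}$ of rank at most $r$ from those with $\tail_r\ge\frac1{24}$ uses at least $cp^2/\ln^4p$ copies.
\end{lemma}
\begin{proof}
\emph{Priors.} Put $J:=\lceil2\log_2p\rceil$ and $H:=11J^2$. Suppose that a polynomial $F$ of degree at most $J$ is within $\frac18$ of $1/x$ on $[1,H]$. Then $|F|\le\frac98$ there and $F(1)-F(2)\ge\frac14$. The Markov brothers' inequality would give $H-1\le9J^2$, which is false.

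By the duality between best approximation and moment matching, there are thus probability measures $\mu_0,\mu_1$ on $[1,H]$ whose first $J$ moments agree and such that $\pi_i:=\int x^{-1}d\mu_i$ satisfies $\pi_1-\pi_0\ge\frac14$. Put $\nu_i:=x^{-1}\mu_i+(1-\pi_i)\delta_0$. These are probability measures on $\{0\}\cup[1,H]$ with mean $1$, and their first $J$ moments agree.

\emph{Ensembles.} Draw $y_1,\dots,y_p$ independently from $\nu_i$, and let $X$ be the conjugate of $1_p\oplus\mathrm{diag}(y_1,\dots,y_p)$ by a Haar-random unitary. Put $r:=\lfloor p(1+\pi_0+\frac1{16})\rfloor\in[p,2p]$. By Chebyshev's inequality, with probability $1-o(1)$ we have $\Tr X\le3p$, together with $\rank X\le r$ for $i=0$ and $\rank X\ge r+p/8$ for $i=1$. The nonzero eigenvalues of $X$ are at least $1$, so in the second case $\tail_r(X/\Tr X)\ge\frac1{24}$.

\emph{Poissonization.} Put $t:=p/(4H^2)$ and
\[
\mathcal P(X):=e^{-t\Tr X}\bigoplus_{m\ge0}\frac{t^m}{m!}X^{\otimes m}.
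\]
This state consists of a Poisson number of copies of $X/\Tr X$, with mean at least $tp$. With probability $1-o(1)$ there are at least $tp/2=p^2/(8H^2)$ copies. It therefore suffices to show that the two averages of $\mathcal P(X)$ are at trace distance $o(1)$.

\emph{One eigenvalue at a time.} Change the law of the $y_l$ from $\nu_0$ to $\nu_1$ in $p$ steps. The state $\mathcal P(X'\oplus X'')$ arises from $\mathcal P(X')\otimes\mathcal P(X'')$ by shuffling the copies. Moreover, the random unitary on $\C^{2p}$ absorbs a random unitary on the block $1_p\oplus y_l$. So each step changes the average state by at most $\|\Gamma\|_1$, where
\[
\Gamma:=\int\E_w\,\mathcal P\bigl(1+(y-1)ww^\dagger\bigr)\,d(\nu_1-\nu_0)(y)
\]
and $w$ is a Haar-random unit vector in $\C^{p+1}$.

Summing the exponential series gives
\[
\Tr\bigl[\mathcal P(X')\mathcal P(X'')\mathcal P(1)^{-1}\bigr]=\exp\bigl(t\Tr(X'-1)(X''-1)\bigr).
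\]
For independent Haar-random $w$ and $w'$ we have $\E|\langle w|w'\rangle|^{2j}\le j!/p^j$. By the Cauchy--Schwarz inequality,
\[
\|\Gamma\|_1^2\le\Tr\bigl[\Gamma^2\mathcal P(1)^{-1}\bigr]\le\sum_{j\ge0}\Bigl(\frac tp\Bigr)^j\Bigl(\int(y-1)^j\,d(\nu_1-\nu_0)\Bigr)^2\le4\sum_{j>J}4^{-j}\le4^{1-J}.
\]
The $p$ steps together change the state by at most $2p\,2^{-J}\le2/p$ in trace norm.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Coh26} O. I. Cohen. Learning the topology of tree tensor networks with optimal copy complexity. arXiv:2611.38807.
\bibitem{CMS26} M. C. Caro, N. McHugh and S. Strelchuk. Parameterised graph theory for tensor networks: entanglement rerouting, structural simplification, and agnostic tomography. arXiv:2609.04165.
\bibitem{CC26} C. Cedillo Vayson de Pradenne and J. Cotler. Proper agnostic learning of matrix product states and tree tensor networks. arXiv:2609.30148.
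\bibitem{Gao15} J. Gao. Quantum union bounds for sequential projective measurements. Phys. Rev. A 92, 052331 (2015).
\bibitem{OW21} R. O'Donnell and J. Wright. Quantum spectrum testing. Commun. Math. Phys. 387, 1 (2021). arXiv:1501.05028.
\bibitem{HM02} M. Hayashi and K. Matsumoto. Quantum universal variable-length source coding. Phys. Rev. A 66, 022311 (2002).
\bibitem{CM06} M. Christandl and G. Mitchison. The spectra of quantum states and the Kronecker coefficients of the symmetric group. Commun. Math. Phys. 261, 789 (2006).
\bibitem{FOW26} M. Fanizza, R. O'Donnell and C. Wadhwa. Spectrum estimation is almost as hard as tomography. arXiv:2607.29680.
\bibitem{Wan26} Q. Wang. A unified complexity framework for quantum property testing. arXiv:2608.02600.
\bibitem{JM24} B. D. M. Jones and A. Montanaro. Testing multipartite productness is easier than testing bipartite productness. arXiv:2406.16827.
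\bibitem{BGW25} A. Bouland, T. Giurgica-Tiron and J. Wright. The state hidden subgroup problem and an efficient algorithm for locating unentanglement. STOC 2025.
\bibitem{LL26} B. Lovitz and A. Lowe. Nearly tight bounds for testing tree tensor network states. arXiv:2410.21417.
\bibitem{TWZ25} E. Tang, J. Wright and M. Zhandry. Conjugate queries can help. arXiv:2510.07622.
\bibitem{GML25} F. Girardi, F. A. Mele and L. Lami. Random purification channel made simple. arXiv:2511.23451.
\bibitem{HLW06} P. Hayden, D. W. Leung and A. Winter. Aspects of generic entanglement. Commun. Math. Phys. 265, 95 (2006).
\bibitem{BST26} A. Bakshi, A. V. Singh and X. Tan. Optimal spectrum estimation. arXiv:2609.30171.
\bibitem{Gre74} C. Greene. An extension of Schensted's theorem. Adv. Math. 14, 254 (1974).
\bibitem{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland (2001).
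\bibitem{WY19} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. Ann. Statist. 47, 857 (2019).
\end{thebibliography}
\end{document}
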